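\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathbb Y}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\T}{\mathsf T}

\begin{document}

\title{Periodic $Y$-Systems of Arbitrary Rank: Reddening Sequences and Finiteness}
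\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic $Y$-systems of arbitrary rank with the symplectic property. We prove that, after a change of slices, the time evolution of every such system is a reddening sequence in both directions. Mizuno proved this in rank 2 and conjectured it in general. The lengths $h_\pm$ of the two sequences can be read off from single blocks of the defining matrices, and $h_++h_-$ is the exact period up to a permutation. We then show that in each rank there are only finitely many indecomposable periodic $Y$-systems up to change of slices, and that an algorithm lists them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $I$ be a finite set. A $Y$-system of rank $|I|$ is a recurrence
\begin{equation}\label{Y}
Y_i(u)Y_i(u-r_i)=\prod_{j\in I}\prod_{p=1}^{r_i-1}Y_j(u-p)^{[n_{ij;p}]_+}\bigl(1+Y_j(u-p)\bigr)^{-n_{ij;p}},
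\end{equation}
where $i\in I$, $u\in\Z$, $r_i\in\Z_{\ge1}$, $n_{ij;p}\in\Z$ and $[n]_+=\max(n,0)$. The first examples came from the thermodynamic Bethe ansatz \cite{Za}, and their periodicity was explained by cluster algebras \cite{FZ4,IIKKN,Ke13,NS}. Nakanishi \cite{Na11} attached such systems to arbitrary mutation loops. Mizuno \cite{M21} showed that \eqref{Y} comes from a mutation loop exactly when its data have a symplectic property.

The classification of the periodic systems is an open problem raised in \cite{Na11}. It has been solved in rank 1 \cite{FM,M21}, for bipartite systems with all $r_i=2$ \cite{FZ4,GP,Ch25}, and in rank 2, where Mizuno \cite{M25} found six systems. For each of the six he checked that the time evolution is a reddening sequence in both directions. He conjectured that this holds for periodic systems of every rank \cite[Section 1.4, (P1)]{M25}.

In this paper we prove this conjecture, with a normalization of time that cannot be omitted. We then use it to show that the classification has a finite, computable answer in every rank.

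\subsection{Main results}
Put $n_{ij;p}=0$ unless $0<p<r_i$. Let $n^\pm_{ij;p}=[\pm n_{ij;p}]_+$ and
\[
N_\pm(z)=\Bigl(\sum_p n^\pm_{ij;p}z^p\Bigr)_{i,j\in I},\qquad A_\pm(z)=\diag(1+z^{r_i})-N_\pm(z).
\]
We write $\Y$ for the set of pairs $A_\pm(z)$ with the \emph{symplectic property}
\begin{equation}\label{sym}
A_+(z)A_-(z^{-1})^\T=A_-(z)A_+(z^{-1})^\T .
\end{equation}
A pair is \emph{indecomposable} if it is not a direct sum. It is of \emph{finite type} if all solutions of \eqref{Y}, in all semifields, are periodic.

A pair in $\Y$ defines a sequence of $Y$-seeds $(B,\by(u))_{u\in\Z}$, recalled in Section~\ref{seeds}. The pair is \emph{positive} (resp.\ \emph{negative}) \emph{reddening} if, for some $u>0$, all $c$-vectors of $\by(u)$ (resp.\ $\by(-u)$) with respect to $\by(0)$ are negative. The least such $u$ is denoted by $h_+$ (resp.\ $h_-$).

\begin{Definition}
Let $A_\pm(z)\in\Y$.
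\begin{enumerate}
\item A \emph{retiming} is a pair $\diag(z^{s_i})A_\pm(z^M)\diag(z^{-s_i})$, with $M\in\Z_{\ge1}$ and $s_i\in\Z$, that again lies in $\Y$. Two pairs are \emph{equivalent} if they have a common retiming.
\item An \emph{automorphism} is a bijection $(i,u)\mapsto(\sigma i,u+h_i)$ of $I\times\Z$ such that $r_{\sigma i}=r_i$ and $n_{\sigma i,\sigma j;\,p+h_i-h_j}=n_{ij;p}$. The pair is \emph{balanced} if, for every automorphism, $h_i$ does not depend on $i$.
\item A \emph{block} of $A_\pm$ is a strongly connected component $\beta\subseteq I$ of the graph with an arrow $j\to i$ whenever some $n^\pm_{ij;p}$ is nonzero. It is \emph{final} if no arrow leaves it. We write $A_{\pm,\beta}$ for the principal submatrix on $\beta$.
\end{enumerate}
\end{Definition}

The $Y$-system of a retiming consists of $M$ disjoint copies of the original one. Retiming is a change of slices in the sense of \cite{M25}, and every indecomposable pair has a balanced retiming (Section~\ref{retime}). An indecomposable pair with $n_{ij;p}=n_{ij;r_i-p}$ is already balanced. This includes the six pairs of rank~2.

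\begin{Theorem}\label{thmA}
Let $A_\pm(z)\in\Y$ be indecomposable and balanced. The following are equivalent:
\begin{enumerate}
\item the pair is positive reddening;
\item $\det A_+(z)$ has no positive real zero;
\item $\det A_{+,\beta}(z)$ has no positive real zero for some final block $\beta$ of $A_+$.
\end{enumerate}
In this case there is a permutation $\sigma$ of $I$ such that the $c$-vector of $y_{\sigma i,p}(h_+)$ is $-e_{i,p}$. For every final block $\beta$, the number $h_+$ is the least degree in which the power series $A_{+,\beta}(z)^{-1}$ has a negative coefficient. The same statements hold for $A_-$, negative reddening and $h_-$.
\end{Theorem}

\begin{Theorem}\label{thmB}
An indecomposable balanced pair in $\Y$ is of finite type if and only if it is positive and negative reddening. In this case there is a permutation $\pi$ of $I$ such that every solution satisfies
\[
Y_{\pi i}(u+h_++h_-)=Y_i(u).
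\]
Moreover, $h_++h_-$ is the least $u>0$ for which $\by(u)$ is a permutation of $\by(0)$.
\end{Theorem}

The ``if'' part is proved in \cite[Section 2.3]{M25}. The ``only if'' part is the conjecture. As in \cite{M25}, it gives every periodic $Y$-system a quantum dilogarithm identity $\mathbb E(\mu^{h_+})=\mathbb E(\mu^{-h_-})$, where $\mu$ is one time step and both sides are the Donaldson--Thomas invariant of the quiver \cite{Ke12}.

\begin{Theorem}\label{thmC}
In each rank there are only finitely many equivalence classes of indecomposable pairs of finite type. There is an algorithm that lists them.
\end{Theorem}

The proofs consist of the following steps.
\begin{enumerate}
\item[Step 1.] We lift the time evolution to the derived category of a Ginzburg dg algebra, and follow each projective object of a final block until its first sign change.
\item[Step 2.] We show that the shift functor permutes these objects (Proposition~\ref{block}).
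\item[Step 3.] In a quotient category, we extend this permutation to an automorphism of the pair (Proposition~\ref{extend}). This proves Theorems~\ref{thmA} and~\ref{thmB}.
\item[Step 4.] We place the pairs of finite type of a given rank in finitely many linear families, on each of which a period is a linear function. We show that such a family consists of a single equivalence class.
\end{enumerate}

\subsection{Remarks on earlier work and on the hypotheses}
Besides rank 2, the two reddening sequences were known for pairs of Dynkin diagrams \cite{Ke13} and for level restricted systems \cite{IIKKN}; see also \cite{M26}. Chin \cite{Ch26} proved half-periodicity for the bipartite systems with $r_i=2$. Yakimov \cite{Ya} obtained maximal green sequences from layered $T$-systems. Our proof uses no list of examples.

The model for Step 2 is the theory of hammocks in Auslander--Reiten quivers \cite{RV}. Corollary~\ref{hammock} generalizes the quasi-periodicity of inverse deformed Cartan matrices studied in \cite{FMu}. Lemma~\ref{fwd}(b) is a form of the sign-coherence argument of \cite{DK}, and Lemma~\ref{quot} adapts the fundamental domain of \cite{Am}.

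\begin{Remark}
Balancing is necessary. Let $I=\{1,2\}^2$, let $\sigma_+$ and $\sigma_-$ flip the first and the second coordinate, and put $A_\pm=1+z^2-z\sigma_\pm$. This is the system $(A_2,A_2)$, with $h_\pm=3$. It is red exactly at the times $u\equiv3\pmod6$, with permutations $\sigma_+$ and $\sigma_-$ in turn. Retime it with $M=2$ and $s=(1,0,0,0)$. A reddening time of the new pair would require one of $\sigma_\pm$ to preserve $s$, and neither does.
\end{Remark}

We do not compute the lists of Theorem~\ref{thmC}, and our algorithm is far too slow to be practical. We also do not treat skew-symmetrizable systems, because the categorical tools we use are not available for them.

\section{$Y$-systems and cluster algebras}

\subsection{Seeds and mutation points}\label{seeds}
Let $A_\pm(z)\in\Y$ and $R=\{(i,p)\mid 0\le p<r_i\}$. We recall the construction in \cite{M21} and \cite[Section 2.2]{M25}. There is a skew-symmetric $R\times R$ matrix $B$ such that
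\begin{itemize}
\item $B_{(j,0)(i,p)}=n_{ij;p}$;
\item $B$ is preserved by mutating at all $(j,0)$ and then relabeling $(i,p)$ as $(i,p-1\bmod r_i)$.
\end{itemize}
These properties determine $B$, as one sees by following two vertices until one of them is mutated. Iteration gives the $Y$-seeds $(B,\by(u))$. The elements $Y_i(u)=y_{i,0}(u)$ solve \eqref{Y}, and every solution in a semifield arises in this way. The pair is of finite type if and only if the universal sequence $\by(u)$ is periodic.

Running this sequence backward gives the sequence of the pair
\[
A^\vee_\pm(z)=\diag(z^{r_i})A_\mp(z^{-1})\in\Y,
\]
after relabeling $(i,p)$ as $(i,r_i-1-p)$. The pair $A^\vee_\pm$ is balanced if $A_\pm$ is.

We call $x=(i,u)\in I\times\Z$ a \emph{point}. It stands for the mutation at $(i,0)$ at time $u$. Put
\[
r_x=r_i,\qquad x+d=(i,u+d),\qquad \hat x=x+r_x,\qquad \check x=x-r_x .
\]
Identify $I$ with $\{1,\dots,|I|\}$ and order the points by $t(i,u)=u+i/|I|$. We perform the mutations one at a time in this order, and write $x_+$ for the successor of $x$.

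The cluster variable $T_x$ is created at $\check x$ and removed at $x$. For $x=(j,u)$, the two monomials in the exchange relation at $x$ are $\prod_{i,p}T_{(i,u+p)}^{n^\pm_{ij;p}}$. We write $x\to y$ if $T_y$ occurs in one of them. The $c$-vectors are sign-coherent \cite{DWZ}. If the $c$-vector $c$ of the mutation $x$ has sign $\epsilon$, then this mutation replaces $c$ by $-c$. It also adds $c$ to the $c$-vectors of the variables in the monomial of sign $\epsilon$, with multiplicities. In each seed, the $g$-vectors and the $c$-vectors are dual bases \cite{NZ}.

\begin{Lemma}\label{conn}
If the pair is indecomposable, the graph on $I$ with an arrow $j\to i$ whenever some $n_{ij;p}$ is nonzero is strongly connected.
\end{Lemma}
\begin{proof}
Suppose that no arrow leaves a nonempty proper subset $J$, and put $J'=I\setminus J$. The $(J',J)$ part of \eqref{sym} reads
\[
A_{+,J'J'}(z)N_{-,JJ'}(z^{-1})^\T=A_{-,J'J'}(z)N_{+,JJ'}(z^{-1})^\T .
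\]
Since $A_\pm(0)=1$, the coefficients of $N_{+,JJ'}$ and $N_{-,JJ'}$ agree in the highest degree that occurs in either. Their supports are disjoint, so both matrices vanish and the pair is decomposable.
\end{proof}

\subsection{Change of slices}\label{retime}
A retiming replaces $r_i$ by $Mr_i$ and an exponent $p$ in the entry $(i,j)$ by $Mp+s_i-s_j$. Move the time of $(i,u)$ linearly from $u$ to $u+s_i/M$. Two consecutive mutations joined by an arrow of the quiver satisfy $x\to y$, so they keep their order. Hence only commuting mutations are interchanged, and retiming is a change of slices.

\begin{Lemma}\label{bal}
Every indecomposable pair has a balanced retiming.
\end{Lemma}
\begin{proof}
An automorphism with $\sigma=\mathrm{id}$ has constant $h_i$, because $n_{ij;p}$ has finite support in $p$. So there are finitely many automorphisms modulo time shifts. Choose representatives $g_1,\dots,g_M$ and put $s_i=\sum_kh_i(g_k)$. If $n_{ij;p}\ne0$, then $Mp+s_i-s_j$ is a sum of $M$ numbers in $(0,r_i)$. Thus $(M,s)$ defines a retiming.

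For each automorphism $(\sigma,h)$, the number $Mh_i+s_{\sigma i}-s_i$ is independent of $i$, since composition with $(\sigma,h)$ permutes the classes of the $g_k$. Let $(\sigma,h')$ be an automorphism of the retimed pair. Comparing exponents modulo $M$ gives $h'_i=Mh_i+s_{\sigma i}-s_i+c$ for a constant $c$ and an automorphism $(\sigma,h)$ of the original pair. So $h'_i$ is constant.
\end{proof}

\subsection{An obstruction to reddening}
\begin{Lemma}\label{green}
If $\det A_+(z)$ has a positive zero, there is $i\in I$ such that the $c$-vector of $y_{i,0}(u)$ is positive for all $u\ge0$.
\end{Lemma}
\begin{proof}
The spectral radius of $\diag(1+z^{r_i})^{-1}N_+(z)$ is at least $1$ at such a zero, and tends to $0$ as $z\to0$. By the Perron--Frobenius theorem, $A_+(z_0)\nu=0$ for some $z_0>0$ and some nonzero $\nu\ge0$. Then $\theta_i(u)=\nu_iz_0^{-u}$ solves the $Y$-system of the opposite pair $A_\mp$ in the semifield $(\mathbb R,\max,+)$. The exchange matrix of that pair is $-B$.

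Fix $l\in R$. In the cluster pattern of $-B$, let $F^u$ and $g(u)$ be the $F$-polynomial and the $g$-vector of the $l$th variable of seed $0$ with respect to seed $u$. By \cite{NZ}, $g_k(u)$ is the $l$th entry of the $c$-vector of $y_k(u)$. When the reference seed is mutated at $k$, we have \cite[Proposition 6.8]{FZ4}, \cite{DWZ}
\[
F'(\by')=F(\by)\,(1+y_k)^{-[-g_k]_+}(1+y_k^{-1})^{[g_k]_+}.
\]
Following the idea of the $F$-invariant \cite{Cao}, we evaluate this identity tropically. Let $\Phi(u)$ be the value of $F^u$ at the $u$th seed of $\theta$. Then
\[
\Phi(0)=0,\qquad \Phi(u+1)=\Phi(u)-\sum_i[-g_{i,0}(u)]_+\,\theta_i(u).
\]
Since $F^u$ has constant term $1$, we have $\Phi(u)\ge0$. Hence $g_{i,0}(u)\ge0$ whenever $u\ge0$ and $\nu_i>0$.
\end{proof}

\subsection{Categorification}
Choose a nondegenerate potential over $\mathbb C$ on the quiver of $B$, and let $\Gamma$ be its complete Ginzburg dg algebra. Let $\D\subset\per\Gamma$ consist of the dg modules with finite-dimensional total cohomology, and put $\C=\per\Gamma/\D$. We use the following results of \cite{KY,Pl}; see \cite[Section 7]{Ke12} for a survey.

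The category $\per\Gamma$ is Krull--Schmidt. For $E\in\D$ and $X\in\per\Gamma$ we have the duality $\Hom(E,X)\cong\Hom(X,E[3])^*$. We lift every mutation of our sequence to a left mutation. This gives an indecomposable object $P_x$ for each point $x$. The seed just before the mutation $w$ corresponds to
\[
X_w=\bigoplus_{\check x<w\le x}P_x .
\]
For $x=(j,u)$, put $M^\pm_x=\bigoplus_{i,p}P_{(i,u+p)}^{\oplus n^\pm_{ij;p}}$. We orient the quiver so that left mutation uses $M_x^+$. Finally, put $H^k_x(E)=\Hom(P_x,E[k])$.

\begin{enumerate}
\item[(C1)] Each $X_w$ is a silting object. It defines a bounded $t$-structure on $\D$, where $\D_w^{\le0}$ (resp.\ $\D_w^{\ge0}$) is given by $\Hom(X_w,E[k])=0$ for $k>0$ (resp.\ $k<0$). The heart $\cH_w$ has finite length. Its simple objects $S^w_y$, for $\check y<w\le y$, are dual to the summands of $X_w$: the space $H^k_x(S^w_y)$ is $\mathbb C$ if $x=y$ and $k=0$, and is zero otherwise. A perfect object $X$ lies in $\add X_w$ if $\Hom(X,S^w_y[k])=0$ for all $y$ and all $k\neq0$. We write $S_x=S^x_x$.
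\item[(C2)] Let $P^\flat_x$ be the right mutation of $P_x$ in $X_x$. There are triangles
\begin{gather*}
P_x\to M^+_x\to P_{\hat x}\xrightarrow{a}P_x[1],\qquad
P^\flat_x\to M^-_x\to P_x\xrightarrow{b}P^\flat_x[1],\\
S_x[-2]\xrightarrow{c}P_{\hat x}\to P^\flat_x\to S_x[-1].
\end{gather*}
Each of $a,b,c$ spans a one-dimensional morphism space.
\item[(C3)] We have $S^{x_+}_{\hat x}=S_x[1]$. For the other simples there are triangles
\[
S_x^{\oplus e}\to S^{x_+}_y\to S^x_y\to S_x^{\oplus e}[1],
\]
where $e$ is the multiplicity of $P_y$ in $M_x^+$. Moreover,
\begin{align*}
\D^{\le0}_{x_+}&=\{E\in\D^{\le0}_x\mid\Hom(E,S_x)=0\},\\
\D^{\ge0}_{x}&=\{E\in\D^{\ge0}_{x_+}\mid\Hom(S_x[1],E)=0\}.
\end{align*}
\item[(C4)] Let $k\in\{0,1\}$ and fix a seed containing $T_x$. Then $P_x[k]\cong P_y$ in $\C$ if and only if the $g$-vector of $T_y$ with respect to this seed is $(-1)^ke_x$. In particular, this relation is invariant under $(x,y)\mapsto(x+d,y+d)$.
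\end{enumerate}
We do not assume that the time shift lifts to an autoequivalence.

As $w$ increases, $\D^{\le0}_w$ decreases and $\D^{\ge0}_w$ increases. Consequently,
\begin{equation}\label{van}
H^k_x(S_w)=0\quad\text{if $k>0$ and $w>\check x$, or if $k\le0$ and $w<x$.}
\end{equation}
We often use the following fact and its dual. A nonzero map from a simple object of $\cH_w$ to an object of $\D^{\ge0}_w$ is injective on zeroth cohomology, so its cone lies in $\D^{\ge0}_w$.

Composing the maps in (C3) gives a triangle
\begin{equation}\label{rho}
E_y\to S_y\xrightarrow{\rho_y}S_{\check y}[1]\to E_y[1].
\end{equation}
Here $E_y$ is an iterated extension of objects $S_w$ with $\check y<w<y$, and $\rho_y$ factors through every $S^w_y$.

\begin{Lemma}\label{rholem}
The map $H^0_x(\rho_y)$ is zero for $x\ne y$, and is an isomorphism of one-dimensional spaces for $x=y$.
\end{Lemma}
\begin{proof}
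By \eqref{van}, all $H^k_y(E_y)$ vanish, which settles the case $x=y$. If $H^0_x(\rho_y)\ne0$, then \eqref{van} gives $x\le y$ and $\check y\le\check x$. So $\rho_y$ factors through $S^x_y$, and $H^0_x(S_y^x)\neq0$ forces $x=y$.
\end{proof}

\section{Reddening sequences}

Throughout Sections~\ref{first}--\ref{ext}, we fix a final block $\beta$ of $A_+$ such that $\det A_{+,\beta}(z)$ has no positive zero. We write $x\in\beta$ for $x\in\beta\times\Z$. Let
\[
\N=\{E\in\D\mid H^k_x(E)=0\text{ for all }x\in\beta,\ k\in\Z\}.
\]
For $x\in\beta$, all summands of $M^+_x$ belong to $\beta$. So by (C2) it suffices to test the $x\in\beta$ of a single seed. It follows that $\N$ is a thick subcategory, that it is stable under all the truncations, and that it contains $S_w$ for $w\notin\beta$.

\subsection{The first sign change}\label{first}
For $x=(j,v)\le y=(i,u)$ in $\beta$, put $G(y,x)=\sum_k(-1)^k\dim H^k_x(S_y)$. By (C3), this is the coefficient of $z^{u-v}$ in $(A_{+,\beta}^{-1})_{ij}$.

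Every column of $A_{+,\beta}^{-1}$ has a negative coefficient. Otherwise it would be a polynomial by Pringsheim's theorem, since it has no positive pole. But multiplying a nonzero polynomial vector by $A_{+,\beta}$ turns a term $z^de_i$ of highest degree into a term $z^{d+r_i}e_i$ that cannot cancel.

So for $x\in\beta$ there is a first point $y>x$ such that $H^k_x(S_y)\ne0$ for some $k<0$. We denote it by $\lambda x$. It lies in $\beta$.

\begin{Lemma}\label{fwd}
Let $x\in\beta$ and $y=\lambda x$.
\begin{enumerate}
\item[(a)] $H^k_x(E)=0$ for $k\le-2$ and $E\in\D_y^{\ge0}$.
\item[(b)] $S_y\in\D_x^{\le-1}$, and $y$ is the first point with $G(y,x)<0$. In particular, $\lambda$ commutes with time shifts.
\item[(c)] $H^{-1}_x(\rho_y)\ne0$ and $r_y\ge r_x$.
\item[(d)] If $r_y=r_x$, then $S_y\notin\D^{\le-1}_{x_+}$ and $\Hom(S_y,S_x[1])\ne0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) By (C3), the simples of $\cH_y$ are iterated extensions of simples of $\cH_x$ and of objects $S_w$, $S_w[1]$ with $x\le w<y$. All of these have $H^k_x=0$ for $k\le-2$. In particular, $H^{-1}_x(S_y)\ne0$.

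(b) We have $S_y\in\D^{\le0}_x$. Suppose that its zeroth cohomology $E\in\cH_x$ is nonzero. Since $E\in\D^{\ge0}_y$, the cone $C$ of $S_y\to E$ lies in $\D^{\ge0}_y$. The exact sequence
\[
H^{-2}_x(C)\to H^{-1}_x(S_y)\to H^{-1}_x(E)=0
\]
then contradicts (a). Hence $S_y\in\D^{\le-1}_x$ and $G(y,x)=-\dim H^{-1}_x(S_y)<0$. For $x\le w<y$ we have $G(w,x)=\dim H^0_x(S_w)\ge0$.

(c) We have $H^{-1}_x(E_y)=0$, so $H^{-1}_x(\rho_y)$ is injective. Thus $\check y\ge x$ and $G(\check y,x)>0$. Put $v=x+r_y$. Then $G(y,v)>0$ and $y<\lambda v$, so $H^0_v(S_y)\neq0$. By (b), $P_v$ is not a summand of any $X_w$ with $w\le x$. Hence $\check v\ge x$, that is, $r_y\ge r_x$.

(d) In this case $v=\hat x$, so $S_y[-1]\in\D^{\le0}_x\setminus\D^{\le0}_{x_+}$. Now apply (C3).
\end{proof}

We also need the version for reversed time. For $x\le y$ in $\beta$, the Euler characteristics of $H^\bullet_{\hat y}(S_x[1])$ are the coefficients of $(\diag(z^{r_i})A_{+,\beta}(z^{-1}))^{-1}$. As above, each column has a negative coefficient. So for $y\in\beta$ there is a last point $x<y$ such that $H^k_{\hat y}(S_x)\ne0$ for some $k>1$. We denote it by $\mu y$. It lies in $\beta$.

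\begin{Lemma}\label{bwd}
Let $y\in\beta$ and $x=\mu y$.
\begin{enumerate}
\item[(a)] $S_x\in\D^{\ge2}_{y_+}$, and $\mu$ commutes with time shifts.
\item[(b)] $H^1_{\hat y}(\rho_{\hat x})\ne0$ and $r_x\ge r_y$.
\item[(c)] If $r_x=r_y$, then $S_x\notin\D_y^{\ge2}$ and $\Hom(S_y,S_x[1])\ne0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The proof is dual to that of Lemma~\ref{fwd}, with $S_w[1]$ in place of $S_w$. The functor $H^k_{\hat y}$ vanishes on $\D^{\le0}_{x_+}$ for $k\ge2$, so $H^1_{\hat y}(S_x[1])\ne0$. A nonzero map to $S_x[1]$ from an object of $\cH_{y_+}$ would have its cocone in $\D^{\le0}_{x_+}$, and would force this space to vanish. This gives (a), with $x$ the last point at which the Euler characteristic is negative.

By \eqref{rho}, the map $H^1_{\hat y}(\rho_{\hat x})$ is surjective. So $H^1_{\hat y}(S_{\hat x})\ne0$. Shifting time by $-r_x$ gives $H^1_{\hat y-r_x}(S_x)\ne0$, and then $\hat y-r_x\le y$ by (a). This proves (b). In the case of equality, (C3) gives (c).
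\end{proof}

\subsection{The shift functor on a final block}
\begin{Lemma}\label{simples}
The map $\lambda$ is a bijection of $\beta\times\Z$ that preserves $r_x$, and its inverse is $\mu$. For each $x\in\beta$ there is a map $\alpha_x\colon S_{\lambda x}\to S_x[1]$ with cone in $\N$. It satisfies
\begin{equation}\label{square}
\rho_x[1]\circ\alpha_x=c\,\alpha_{\check x}[1]\circ\rho_{\lambda x}\quad\text{for some }c\in\mathbb C^\times.
\end{equation}
\end{Lemma}
\begin{proof}
Let $\beta_r=\{x\in\beta\mid r_x=r\}$. We prove the assertions for $\beta_r$ by descending induction on $r$.

\emph{The maps $\lambda$ and $\mu$ preserve $\beta_r$.} Let $x\in\beta_r$ and $y=\lambda x$, and suppose that $r_y>r$. By induction, $y=\lambda v$ with $r_v=r_y$. Since $H^{-1}_x(\rho_y)\ne0$, the relation \eqref{square} for $v$ gives $H^0_x(\rho_v)\ne0$. Then $x=v$ by Lemma~\ref{rholem}, a contradiction.

Similarly, let $y\in\beta_r$ and $x=\mu y$, and suppose that $r_x>r$. Then $H^1_{\hat y}(\rho_{\hat x})\ne0$ and \eqref{square} give $H^0_{\hat y}(\rho_{\lambda\hat x})\ne0$. So $\hat y=\lambda\hat x$ and $r=r_x$, a contradiction.

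\emph{They are mutually inverse.} By Lemma~\ref{fwd}(b),(d), a point $x\in\beta_r$ is the last one with $S_{\lambda x}\in\D^{\le-1}_x$. So $\lambda$ is injective on $\beta_r$. It commutes with time shifts, which have finitely many orbits, so it is bijective. The same holds for $\mu$.

Let $y=\lambda x$ and $v=\mu y$. There is a nonzero map from $S_y\in\D^{\le-1}_x$ to $S_v[1]\in\cH_{v_+}$. This forces $v\ge x$, so $\mu\ge\lambda^{-1}$ pointwise. There is also a nonzero map from $S_y\in\cH_y$ to $S_x[1]\in\D^{\ge1}_{w_+}$, where $w=\mu^{-1}x$. This forces $y\le w$, so $\lambda\le\mu^{-1}$.

Let $L$ be the sum of $t(\lambda x)-t(x)$, and $L'$ the sum of $t(y)-t(\mu y)$, over the orbits in $\beta_r$. The first inequality gives $L'\le L$ and the second gives $L\le L'$. So both are equalities.

\emph{The cone.} Let $y=\lambda x$. Choose $\alpha_x\neq0$ and form a triangle
\[
K\to S_y\xrightarrow{\alpha_x}S_x[1]\to K[1].
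\]
The map $S_y[-1]\to S_x$ goes from $\D^{\le0}_x$ to a simple of $\cH_x$. The map $S_y[1]\to S_x[2]$ goes from a simple of $\cH_{y_+}$ to $\D^{\ge0}_{y_+}$, because $x=\mu y$. Therefore
\begin{equation}\label{K}
K\in\D_x^{\le-1}\cap\D_{y_+}^{\ge2}.
\end{equation}
The first condition gives $H^0_{x+d}(K)=0$ for $d\le0$. For $d>0$ we have $\lambda(x+d)>y$, so the second condition and Lemma~\ref{fwd}(a) give $H^0_{x+d}(K)=H^{-2}_{x+d}(K[2])=0$.

For $v\in\beta$, the triangle in (C2) gives exact sequences
\[
H^{k-1}_v(K)\to H^k_{\hat v}(K)\to\Hom(M^+_v,K[k])\to H^k_v(K)\to H^{k+1}_{\hat v}(K).
\]
Since $\beta$ is strongly connected, they show that $H^0_v(K)=0$ for all $v\in\beta$.

Let $k>0$ and suppose that $H^{k-1}_v(K)=0$ for all $v\in\beta$. Then $H^k_{\hat v}(K)$ embeds in $\Hom(M_v^+,K[k])$. By \eqref{K}, $H^k_v(K)=0$ whenever $\check v<x$. Induction along the mutation sequence gives $H^k_v(K)=0$ for all $v\in\beta$.

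Let $k<0$ and suppose that $H^{k+1}_v(K)=0$ for all $v\in\beta$. Then $H^k_v(K)$ is a quotient of $\Hom(M_v^+,K[k])$. By \eqref{K}, it vanishes for $v>y$, and descending induction applies. Thus $K\in\N$.

\emph{The square.} Both sides of \eqref{square} map the simple $S_y$ of $\cH_y$ to $S_{\check x}[2]$. The latter lies in $\D^{\ge0}_y$ by Lemma~\ref{bwd}(a). We have
\[
H^0_y(S_{\check x}[2])\cong H^0_y(S_{\check y}[1])\cong\mathbb C ,
\]
so the space of such maps has dimension at most one. By Lemma~\ref{rholem}, the composite on the left is nonzero on $H^{-1}_x$, and the composite on the right is nonzero on $H^0_y$.
\end{proof}

\begin{Proposition}\label{block}
For every $x\in\beta$ we have $P_x[1]\cong P_{\lambda x}$ in $\per\Gamma$.
\end{Proposition}
\begin{proof}
First choose $x$ with $t(\lambda x)-t(x)$ maximal, and put $y=\lambda x$. If $w\in\beta$ and $w\ge y$, then $\mu w\ge x$ by maximality. Hence $H^0_x(S_w)\cong H^1_x(S_{\mu w})=0$.

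Each simple $S^y_w$ of $\cH_y$ receives a map from $S_w$ whose cocone is an iterated extension of objects $S_v$ with $v\ge y$. By \eqref{van}, this map is surjective on $H^0_x$. So $H^0_x(S^y_w)=0$. Together with Lemma~\ref{fwd}(a), this shows that $H^k_x$ vanishes on $\cH_y$ for $k\ne-1$. By (C1), $P_x[1]\in\add X_y$. It is indecomposable and maps nontrivially to $S_y$, so it is $P_y$. The same argument applies to all time shifts of $x$.

Now suppose that the claim holds for all time shifts of some $x\in\beta$. By (C2), $M^+_x[1]\cong M^+_{\lambda x}$. So each summand $P_v$ of $M_x^+$ satisfies $P_v[1]\cong P_w$ for some $w$. By \eqref{van}, $w$ is the first point $v'$ with $\Hom(P_w,S_{v'})\ne0$. Hence $w=\lambda v$. The claim therefore spreads along the arrows of $\beta$.
\end{proof}

\begin{Corollary}\label{hammock}
Let $\gamma$ be any block of $A_+$ such that $\det A_{+,\gamma}(z)$ has no positive zero. Then
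\begin{equation}\label{QZ}
A_{+,\gamma}(z)\,Q(z)=1+Z(z),
\end{equation}
where $Q$ is a polynomial matrix with nonnegative integer coefficients, and $Z$ is a permutation matrix with each $1$ replaced by a positive power of $z$. In particular, $\det A_{+,\gamma}$ is a product of cyclotomic polynomials. The same holds for $A_-$.
\end{Corollary}
\begin{proof}
Remove from $I$ the indices outside $\gamma$ that can be reached from $\gamma$ in the graph of $N_+$, and call the rest $I'$. Then $n^+_{ij;p}=0$ for $i\in I'$ and $j\notin I'$. So the principal submatrices on $I'$ satisfy \eqref{sym}, and we may assume that $\gamma=\beta$ is final.

Let $Z$ be the matrix of $\lambda$. We have $G(w,x)\ge0$ for $x\le w<\lambda x$. By Proposition~\ref{block}, $G(w,x)+G(w,\lambda x)=0$ for $w\ge\lambda x$. So $Q=A_{+,\beta}^{-1}(1+Z)$ is as required. For $A_-$, use the opposite pair.
\end{proof}

\begin{Remark}\label{unique}
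An identity of the form \eqref{QZ} determines $Z$. Indeed, if $z^de_i$ is a term of highest degree in $Qe_j$, then $Ze_j=z^{d+r_i}e_i$. Since $A_{+,\gamma}^{-1}=Q-A_{+,\gamma}^{-1}Z$, the first negative term of $A_{+,\gamma}^{-1}e_j$ is $-Ze_j$. Each exponent of $Z$ is thus some $r_i$ plus an exponent of $A_{+,\gamma}^{-1}$. It follows that a retiming of \eqref{QZ} is again of this form.
\end{Remark}

\subsection{From a block to the whole system}\label{ext}
We now assume that the pair is indecomposable. In $\C$, the object $P_x$ may determine $x$ only up to a period. In $\per\Gamma$, Proposition~\ref{block} can fail outside the final blocks. We therefore work in the intermediate quotient $\tC=\per\Gamma/\N$.

\begin{Lemma}\label{quot}
The map $\Hom(X,X')\to\Hom_{\tC}(X,X')$ is bijective in the following cases:
\begin{enumerate}
\item[(a)] $X$ or $X'$ is a shift of $P_x$ with $x\in\beta$;
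\item[(b)] $X$ and $X'$ lie in $\add X_w*\add X_w[1]$ for some $w$.
\end{enumerate}
If $x\in\beta$ and $P_x\cong P_y$ in $\tC$, then $x=y$.
\end{Lemma}
\begin{proof}
For $x\in\beta$, the object $P_x$ is left orthogonal to $\N$. By duality it is also right orthogonal. This proves (a).

In case (b), every map from $X$ to an object of $\N$ factors through a truncation $E\in\N\cap\D_w^{\le0}$. By duality, $\Hom(E,X')=0$ and $\Hom(E[-1],X')=0$. The first equality gives injectivity and the second gives surjectivity.

For the last claim, (a) shows that $P_x$ is a summand of $P_y$ in $\per\Gamma$. So the two are isomorphic, and $x=y$ by \eqref{van}.
\end{proof}

For $k\in\{0,1\}$, write $x\sim_ky$ if $P_{x+d}[k]\cong P_{y+d}$ in $\tC$ for all $d\in\Z$. For $x\in\beta$, the only $y$ with $x\sim_0y$ is $x$, and the only $y$ with $x\sim_1y$ is $\lambda x$. Since $\lambda$ is bijective, $x\sim_ky$ implies that $x$ and $y$ are both in $\beta$ or both outside it.

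\begin{Lemma}\label{transport}
Suppose that $x\sim_ky$. Then $r_x=r_y$. For each sign there is a multiplicity-preserving bijection $P_v\mapsto P_w$ from the indecomposable summands of $M_x^\pm$ to those of $M_y^\pm$ such that $v\sim_kw$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{quot}, $r_x$ is the least $d>0$ with $\Hom_{\tC}(P_{x+d},P_x[1])\ne0$. Hence $r_x=r_y$. The same lemma shows that the morphism spaces of $a$ and $b$ in (C2) remain one-dimensional in $\tC$, and so does that of $c$ when $x\in\beta$. Comparing the cones of $a$ gives $M^+_x[k]\cong M^+_y$ in $\tC$.

We claim that $P^\flat_x[k]\cong P^\flat_y$ in $\tC$. If $x\notin\beta$, then $S_x,S_y\in\N$, so $P^\flat_x\cong P_{\hat x}$ and $P^\flat_y\cong P_{\hat y}$. If $x\in\beta$, then $S_x[k]\cong S_y$ in $\tC$ by Lemma~\ref{simples}, and we compare the cones of $c$. Comparing the cones of $b$ now gives $M^-_x[k]\cong M^-_y$.

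Each $P_v$ has a local endomorphism ring in $\tC$, so the Krull--Schmidt theorem gives the bijections. They exist for all time shifts of $(x,y)$. They are determined in $\C$, where distinct summands of a seed are not isomorphic. By (C4), they are therefore compatible with time shifts.
\end{proof}

\begin{Lemma}\label{inj}
If $x\sim_0y$, then $x=y$.
\end{Lemma}
\begin{proof}
Suppose that the $\sim_0$-class of $x$ is infinite and that $x\to v$. By Lemma~\ref{transport}, the class of $v$ is infinite. By Lemma~\ref{conn} we reach $\beta$, where the classes are singletons. So all classes are finite.

Suppose that $x\sim_0y$ and $x<y$, with $y$ last in its class. Take the seed just before $x$ as the initial seed. The $g$-vector of $T_y$ is $e_x$ by (C4), so the $c$-vector of the mutation $y$ has $x$-component $1$. By the recursion for $c$-vectors, there is a path from $x$ to $y$ made of steps $v\to w$ and $v\mapsto\hat v$.

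Lemma~\ref{transport} carries this path to one that starts at $y$ and ends at a point $y'\sim_0y$. Every step increases time, so $y'>y$. This is a contradiction.
\end{proof}

\begin{Proposition}\label{extend}
The map $\lambda$ extends to an automorphism $x\mapsto x^*$ of the pair such that $P_x[1]\cong P_{x^*}$ in $\C$ for all points $x$.
\end{Proposition}
\begin{proof}
Start from Proposition~\ref{block} and apply Lemmas~\ref{conn} and~\ref{transport}. For every $x$ we get a point $x^*$ with $x\sim_1x^*$. By Lemma~\ref{inj}, $x^*$ is unique and $x\mapsto x^*$ is injective. This map commutes with time shifts, so it is bijective. By Lemma~\ref{transport}, it preserves $r$ and $n$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}
\begin{proof}[Proof of Theorem~\ref{thmA}]
Lemma~\ref{green} gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) holds because $A_+$ is block triangular.

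Assume (3). Since the pair is balanced, Proposition~\ref{extend} gives $(i,u)^*=(\sigma i,u+h)$ for a single $h>0$. By (C4), the variable at the vertex $(\sigma i,p)$ of seed $h$ has $g$-vector $-e_{i,p}$. So its $c$-vector is also $-e_{i,p}$, and (1) holds. By Lemma~\ref{fwd}(b), $h$ is the least degree of a negative coefficient of $A_{+,\beta}^{-1}$.

It remains to show that $h=h_+$. As long as the mutations in $\beta$ have positive $c$-vectors, the $\beta$-components of the $c$-vectors follow the recursion (C3) for the Euler characteristics. They then vanish at the vertices outside $\beta$ and form a unimodular matrix on $\beta$. At a mutation $y\in\beta$ before time $h$, they are thus nonnegative and not all zero. By sign-coherence the $c$-vector of $y$ is positive, and the argument continues. So no seed before time $h$ is red. Under (2), this applies to every final block.

For the negative direction, apply what we have proved to $A^\vee_\pm$. For a final block $\gamma$ of $A_-$, it gives an identity
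\[
\diag(z^{r_i})A_{-,\gamma}(z^{-1})\,Q(z)=1+z^{h_-}\sigma .
\]
Replace $z$ by $z^{-1}$ and multiply by monomial matrices. Since $\sigma$ preserves the $r_i$, we obtain \eqref{QZ} for $A_{-,\gamma}$ with $Z=z^{h_-}\sigma^{-1}$. Remark~\ref{unique} then gives the description of $h_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The $c$-vector of $y_{i,0}(-1)$ is negative for every $i$. If the pair is of finite type, this recurs at positive times, so $\det A_+$ has no positive zero by Lemma~\ref{green}. The same applies to $A_\pm^\vee$. By Theorem~\ref{thmA}, the pair is positive and negative reddening.

Conversely, suppose that it is both. The seeds $h_+$ and $-h_-$ have the same $c$-vectors up to a permutation $(i,p)\mapsto(\pi i,p)$. By \cite[Theorem 5.2]{Na21}, they coincide up to this permutation. This gives the periodicity.

Finally, suppose that $\by(u)$ is a permutation of $\by(0)$, with $u>0$. Then seed $u-h_-$ is red. No seed strictly between $-h_-$ and $h_+$ is red, so $u-h_-\ge h_+$.
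\end{proof}

\section{Finiteness}

We prove Theorem~\ref{thmC}. Fix $I$ and put $m=|I|$. We use the following standard facts. Let $A$ be a real matrix with nonpositive off-diagonal entries, and suppose that $Av>0$ for some $v\ge0$. Then $A$ is a nonsingular $M$-matrix, so $\det A>0$ and $A^{-1}\ge0$. The class of nonsingular $M$-matrices is closed under transposition. It contains every block triangular matrix with nonpositive off-diagonal entries whose diagonal blocks are in the class.

\subsection{Patterns}
Let $A_\pm(z)$ be indecomposable of finite type. By \cite[Theorem 5.5]{M21}, there is $v>0$ with $v^\T A_\pm(1)>0$. Thus $\sum_iv_iN_{\pm,ij}(1)<2v_j$. By Lemma~\ref{conn}, $v_j\le2^{m-1}v_i$ for all $i,j$, and hence $N_{\pm,ij}(1)<2^m$.

Neither $\det A_+$ nor $\det A_-$ has a positive zero, as in the proof of Theorem~\ref{thmB}. So Corollary~\ref{hammock} gives an identity \eqref{QZ} for every block $\gamma$ of either sign. In it, $Q(1)=A_{\pm,\gamma}(1)^{-1}(1+Z(1))$ is bounded in terms of $m$.

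Write every entry of $N_\pm$ and of all the matrices $Q$ and $Z$ as a sum of monomials with coefficient $1$, allowing repetitions. Expand \eqref{sym} and the identities \eqref{QZ}, and move the negative terms to the other side. Each identity is then a bijection between two lists of monomials. A \emph{pattern} consists of the number of monomials in each entry, together with such bijections. By the bounds above, the indecomposable pairs of finite type realize only finitely many patterns.

Fix a pattern whose pair is indecomposable. Let $V$ be the space of all assignments of real exponents, to the $z^{r_i}$ and to the monomials, for which matched terms have equal exponents. It is a linear space defined over $\mathbb Q$. We call $\bt\in V$ \emph{admissible} if
\begin{itemize}
\item the $r_i$ and the exponents of the matrices $Z$ are positive;
\item each exponent $p$ in row $i$ of $N_\pm$ satisfies $0<p<r_i$;
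\item no exponent occurs in the same entry of both $N_+$ and $N_-$.
\end{itemize}
The admissible points form an open cone. Each admissible integer point is an indecomposable pair in $\Y$.

For any $\bt\in V$, let $A_\pm[\bt]$ be the real matrix obtained by replacing each $z^p$ by $e^p$. The identities \eqref{QZ} hold at $\bt$, and the row sums of their right-hand sides are positive. Therefore
\begin{equation}\label{Mmat}
A_+[\bt]\text{ and }A_-[\bt]\text{ are nonsingular $M$-matrices for all }\bt\in V.
\end{equation}
Choose a final block of each sign, and let $\bar h_\pm$ be the average exponent of its matrix $Z$. Then $\ell=(m!)^2(\bar h_++\bar h_-)$ is a linear function on $V$.

\begin{Lemma}\label{period}
Every admissible integer point $\bt$ is a pair of finite type, and all its solutions have period $\ell(\bt)$.
\end{Lemma}
\begin{proof}
By \eqref{Mmat}, neither determinant has a positive zero. Take a balanced retiming $(M,s)$. It is positive and negative reddening by Theorem~\ref{thmA}. Retiming multiplies the average exponent of $Z$ by $M$, so Remark~\ref{unique} gives $h_\pm=M\bar h_\pm$. Now apply Theorem~\ref{thmB}.
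\end{proof}

\subsection{Rigidity}
Assume that $V$ has an admissible point. For $J\subseteq I$, let $A_J$ be the matrix whose columns in $J$ are taken from $A_-$ and whose other columns are taken from $A_+$.

\begin{Lemma}\label{minors}
For each $J$, the function $\det A_J[\bt]$ depends only on $\ell(\bt)$.
\end{Lemma}
\begin{proof}
By \eqref{sym} and \eqref{Mmat}, the vector
\[
v=\bigl(A_+[-\bt]A_-[\bt]^\T\bigr)^{-1}(1,\dots,1)^\T
\]
is positive and satisfies $A_\pm[\bt]^\T v>0$. Hence $\det A_J[\bt]>0$ for all $J$ and all $\bt\in V$.

At $\bt=0$, the matrix $K_0=A_+[0]^{-1}A_-[0]$ is symmetric by \eqref{sym}. Its principal minors are the ratios $\det A_J[0]/\det A_+[0]$, so it is positive definite. Nahm's equation $1-q_i=\prod_jq_j^{(K_0)_{ij}}$ therefore has a solution $q\in(0,1)^I$ \cite[Chapter II, Section 3]{Zag}. Then $Y_i=(1-q_i)/q_i$ is a constant solution of \eqref{Y} at every admissible integer point. The linearization of \eqref{Y} at this solution has characteristic function
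\begin{equation}\label{Delta}
\Delta=\det\bigl(A_+\diag(q_i)+A_-\diag(1-q_i)\bigr)=\sum_{J}\det A_J\prod_{i\in J}(1-q_i)\prod_{i\notin J}q_i .
\end{equation}
A real solution of the linearized equation is a solution of \eqref{Y} in the semifield $\{a+b\varepsilon\mid a>0\}$, where $\varepsilon^2=0$. By Lemma~\ref{period}, every root of $\Delta(z)$ thus satisfies $z^{\ell(\bt)}=1$.

Let $U$ be a convex, relatively open set of admissible points in the hyperplane $\ell=1$. For rational $\bt\in U$, the zeros of the entire function $s\mapsto\Delta[s\bt]$ lie in $2\pi\sqrt{-1}\,\Z$. By Hurwitz's theorem this holds for all $\bt\in U$. By the argument principle, the multiplicities do not depend on $\bt$.

The ratio of two such functions is therefore entire, zero-free and of order at most one. It tends to $1$ as $s\to-\infty$, so it equals $1$ by Hadamard's theorem. Thus $\Delta[\bt]$ depends only on $\ell(\bt)$ on an open cone, and hence on all of $V$ by analyticity.

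All terms of the sum \eqref{Delta} are positive. So each $\det A_J$ is bounded on every level set of $\ell$. It is a finite linear combination of real exponentials, and a bounded function of this kind on an affine space is constant.
\end{proof}

\begin{Proposition}\label{rigid}
Any two admissible integer points of $V$ are equivalent pairs.
\end{Proposition}
\begin{proof}
Let $\bt$ and $\bt'$ be the two points, and put $\bs=\ell(\bt')\bt-\ell(\bt)\bt'$. Then $\ell(\bs)=0$. Define $A_\pm(z,w)$ by giving each monomial its $z$-exponent from $\bt$ and its $w$-exponent from $\bs$. It suffices to show that $A_\pm(z,w)$ become independent of $w$ after conjugation by some $\diag(w^{s_i})$ with $s_i\in\Z$.

Put $K=A_+^{-1}A_-$. By Lemma~\ref{minors}, its entries lie in $\mathbb Q(z)[w^{\pm1}]$ and its principal minors are independent of $w$. By \eqref{sym},
\[
K_{ji}(z,w)=K_{ij}(z^{-1},w^{-1}).
\]
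The minors of sizes $1$ and $2$ show that $K_{ii}$ and $K_{ij}K_{ji}$ are independent of $w$. So each nonzero entry has the form $c_{ij}(z)w^{d_{ij}}$, with $d_{ji}=-d_{ij}$.

Consider a chordless cycle in the graph of nonzero off-diagonal entries, and let $d$ be the sum of the $d_{ij}$ along it. The principal minor on its vertices is $cw^d+c'w^{-d}$ plus a term independent of $w$, with $c,c'\ne0$. Hence $d=0$. Chordless cycles span the cycle space, so a diagonal conjugation makes $K$ independent of $w$.

After this conjugation, let $A^{(k)}_\pm$ be the coefficient of $w^k$ in $A_\pm$. Then $A_-^{(k)}=A_+^{(k)}K$, where $K=1+O(z)$. Fix a row $i$ and $k\ne0$. If $N_+$ or $N_-$ had terms of $w$-degree $k$ in this row, their coefficients would agree in the lowest $z$-degree that occurs. This contradicts the admissibility of $\bt$. So $N_\pm$ are independent of $w$.

Suppose that the term $z^{r_i}$ has $w$-degree $k\ne0$. The same relation gives $e_i^\T K=e_i^\T$, and then $Ke_i=e_i$ by the symmetry of $K$. So the $i$th columns of $N_+$ and $N_-$ are equal, and both vanish. By Lemma~\ref{conn}, $m=1$. But then $\det A_+=1+z^{r_i}w^k$ depends on $w$, a contradiction.
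\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The indecomposable pairs of finite type of rank $m$ realize finitely many patterns. By Proposition~\ref{rigid}, each pattern contains at most one equivalence class.

To list the classes, enumerate the indecomposable patterns within the bounds above. Linear programming decides whether a pattern has an admissible point, and finds an integer one if it does. By Lemma~\ref{period}, each pair found in this way is of finite type. Equivalence of two pairs is a system of linear equations in their exponents, so repetitions can be removed.
\end{proof}

\end{document}
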